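\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lc}{\lambda_{\mathsf c}}
\newcommand{\pc}{p_{\mathsf c}}
\newcommand{\tCP}{\theta_{\mathsf{CP}}}
\newcommand{\tb}{\theta_{\mathsf{bond}}}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\title{A short proof that bond percolation implies\\
survival of the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jahnel, L\"uchtrath and M\"onch proved that, on every infinite, locally finite and connected graph, the contact process with infection rate $\lambda\ge20p$ survives with probability at least $3/4$ times the bond percolation probability at parameter $p\le1/2$. We give a much shorter proof, which needs only $\lambda\ge4p$ and also yields $\lc(G)\le\e\log(1/(1-\pc(G)))$. We keep their test function, but obtain the key estimate from a single conditioning and the inequality $\e^u\ge1+u$.
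\end{abstract}

\noindent\textbf{AMS-MSC 2020}: 60K35 (primary); 82B43 (secondary)

\section{Introduction}\label{sec:intro}

The contact process, introduced by Harris~\cite{Harris1974}, describes an infection that moves along the edges of a graph and leaves no immunity behind; see~\cite{Liggett1999} for background. Let $G$ be an infinite, locally finite and connected graph with root $o$. Each infected vertex heals at rate $1$ and passes the infection across each incident edge at rate $\lambda>0$. We denote by $\tCP(\lambda)$ the probability that an infection starting at $o$ persists forever, and by $\lc(G)$ the infimum of the rates for which this probability is positive.

In Bernoulli bond percolation, the edges of $G$ are independently open with probability $p$. Here $\tb(p)$ denotes the probability that $o$ belongs to an infinite open cluster, and $\pc(G)$ is the corresponding threshold.

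Either threshold can be zero when the degrees are unbounded. Infinite Galton--Watson trees provide examples: infinite mean offspring gives $\pc=0$~\cite{Lyons1990}, and heavy enough offspring tails give $\lc=0$~\cite{Pemantle1992,HuangDurrett2020}. Jahnel, L\"uchtrath and M\"onch suggested in~\cite{JLM2025} that the first property always entails the second. Prompted by a question of Valesin, they proved this in~\cite{JLM2026} by showing that
\begin{equation}\label{eq:JLM}
\tCP(\lambda)\ge\tfrac34\,\tb(p)\qquad\text{for }0<p\le1/2\text{ and }\lambda\ge20p.
\end{equation}
They also showed that the implication cannot be obtained by following only the first infection of each vertex, since the resulting SIR epidemic may die out at every rate although $\pc(G)=0$.

The aim of this note is to simplify the proof of~\eqref{eq:JLM}, for which we know of no other argument. The simplification gives the following stronger statement at no extra cost.

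\begin{theorem}\label{thm:comparison}
Let $G$ be an infinite, locally finite and connected graph with root $o$, and let $p,s\in(0,1)$. If
\begin{equation}\label{eq:rate}
\lambda\ge\frac{\log(1/(1-p))}{s\log(1/s)},
\end{equation}
then
\[
\tCP(\lambda)\ge(1-s)\,\tb(p).
\]
In particular, $\tCP(\lambda)\ge\frac34\,\tb(p)$ whenever $0<p\le1/2$ and $\lambda\ge4p$.
\end{theorem}

The right-hand side of~\eqref{eq:rate} is smallest at $s=1/\e$, and this choice gives our bound on the critical rate.

\begin{corollary}\label{cor:comparison}
If $\pc(G)<1$, then $\lc(G)\le\e\log\bigl(1/(1-\pc(G))\bigr)$. In particular, $\lc(G)$ vanishes whenever $\pc(G)$ does.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:comparison} with $s=1/\e$ and $p\in(\pc(G),1)$, and let $p$ decrease to $\pc(G)$.
\end{proof}

The proof of Theorem~\ref{thm:comparison} studies the function $f(A)=\EE_p[s^{\#(A\cap\cC)}]$, where $\cC$ is the union of the infinite open clusters. A boundary estimate makes $f$ superharmonic for the contact process, which bounds the probability of dying out inside a ball. It then remains to see that an infection which has travelled far is unlikely to be extinct at a given time.

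This plan, the test function and the computation of its drift are due to~\cite{JLM2026}, where $s=1/4$ and clusters in finite balls are used. Since $f(A)$ is the probability that an independent thinning of $\cC$ misses $A$, the approach is also related to that of Holley and Liggett~\cite{HolleyLiggett1978}, who used avoidance probabilities of a renewal measure on $\mathbb Z$. Our contribution consists of new proofs of the two lemmas that carry the argument. In~\cite[Section~3.1]{JLM2026}, the boundary estimate is proved by splitting $A$ into open components, conditioning anew for each component, and distinguishing cases according to the size of its boundary. We treat $A$ as a whole and combine two standard devices, conditioning on the edges away from $A$ and a tangent-line bound. In~\cite[Section~3.3]{JLM2026}, the passage to survival truncates the number of infected vertices and dominates the recoveries by a Poisson clock. We instead inspect one vertex on each sphere.

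\paragraph{Outline.} Section~\ref{sec:results} fixes the notation and comments on the constants. The proof of Theorem~\ref{thm:comparison} is in Section~\ref{sec:proof} and uses no result from the works cited above.

\section{Setting and further results}\label{sec:results}

\subsection{Contact process and percolation}\label{sec:setting}

Write $V$ for the vertex set of the simple graph $G$ and $x\sim y$ for adjacency. Let $B_n$ and $S_n$ be the finite sets of vertices at distance at most $n$ and exactly $n$ from $o$, respectively. We use $\PP_p$ and $\EE_p$ for bond percolation.

As in~\cite{JLM2026}, the contact process is defined by the graphical representation, which remains meaningful if infinitely many vertices are infected in finite time. Under $\PP_\lambda$, each vertex $x$ carries a rate-$1$ Poisson process $D_x$ of \emph{recovery marks}, each ordered pair of neighbours carries a rate-$\lambda$ Poisson process of \emph{arrows}, and these processes are independent. An \emph{infection path} starts at $o$ at time $0$, moves forward in time, changes vertex finitely often and only along arrows, and meets no recovery mark. The set $\xi_t$ consists of the vertices occupied by infection paths at time $t$. The events $\{\xi_t=\emptyset\}$ increase with $t$, so that
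\[
1-\tCP(\lambda)=\lim_{t\to\infty}\PP_\lambda(\xi_t=\emptyset).
\]

For $n\ge1$ let $h_n\coloneqq\inf\{t\ge0\colon\xi_t\cap S_n\neq\emptyset\}$. An infection path can leave $B_{n-1}$ only by an arrow into $S_n$. Hence $h_n$ is non-decreasing in $n$, and if $h_n<\infty$, then almost surely a single vertex $z_n\in S_n$ is infected at time $h_n$. Moreover, $h_n$ and $z_n$ are determined by the arrows and by the recovery marks in $B_{n-1}$. The stopped process $(\xi_{t\wedge h_n})_{t\ge0}$ is a Markov chain on the subsets of the finite set $B_n$. Sets that meet $S_n$ are absorbing, and at $A\subset B_{n-1}$ the generator is
\[
\cL f(A)=\sum_{x\in A}\bigl(f(A\setminus\{x\})-f(A)\bigr)
+\lambda\sum_{x\in A}\ \sum_{y\notin A,\ y\sim x}\bigl(f(A\cup\{y\})-f(A)\bigr).
\]

\subsection{The constants}\label{sec:constants}

It is asked in~\cite[Section~2.4]{JLM2026} whether $\lc(G)\le(1+o(1))\,\pc(G)$ as $\pc(G)\to0$, which would be optimal on regular trees. Corollary~\ref{cor:comparison} lowers the known constant from $20$ to $\e$, but does not settle this question. In the regime of small $s$, on the other hand, nothing is lost to first order.

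\begin{remark}
For fixed $p$, condition~\eqref{eq:rate} is asymptotically sharp as $s\downarrow0$. Consider the tree whose root has $d$ children and whose other vertices have $k$ children each. As $k\to\infty$, we have $\tb(p)\to1-(1-p)^d$. The root heals before its first transmission with probability $1/(1+\lambda d)$. Thus, if $\tCP(\lambda)\ge(1-s)\tb(p)$ holds on all graphs, then
\[
\frac1{1+\lambda d}\le s+(1-p)^d\qquad\text{for all }d\ge1.
\]
The least $d$ with $(1-p)^d\le s/\log(1/s)$ satisfies $d\sim\log(1/s)/\log(1/(1-p))$. For this $d$ we obtain $\lambda\ge(1-o(1))/(sd)$, which matches~\eqref{eq:rate}.
\end{remark}

\section{Proof of Theorem~\ref{thm:comparison}}\label{sec:proof}

Fix $p,s\in(0,1)$ and put $a\coloneqq\log(1/s)$ and $b\coloneqq\log(1/(1-p))$, so that~\eqref{eq:rate} reads $\lambda s\ge b/a$. Recall that $\cC$ is the set of vertices in infinite open clusters.

\subsection{The boundary estimate by convexity}\label{sec:boundary}

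\begin{lemma}\label{lem:boundary}
Let $A\subset V$ be finite. Let $N\coloneqq\#(A\cap\cC)$, and let $M$ be the number of edges, open or closed, between $A$ and $\cC\setminus A$. Then
\[
a\,\EE_p[Ns^N]\le b\,\EE_p[Ms^N].
\]
\end{lemma}

\begin{proof}
Both $N$ and $M$ are bounded, because $G$ is locally finite. Call an edge $\{x,y\}$ with $x\in A$ and $y\notin A$ an \emph{exit} if some infinite open self-avoiding path starts at $y$ and avoids $A$. The number $M_0$ of exits is at most $M$. An infinite open self-avoiding path starting in $A$ leaves $A$ for the last time through an open exit, so $N=0$ if all exits are closed. The set of exits is determined by the edges with no endpoint in $A$. Given the states of those edges, all exits are closed with probability $(1-p)^{M_0}$. Therefore
\begin{equation}\label{eq:exits}
\EE_p[(1-p)^M]\le\EE_p[(1-p)^{M_0}]\le\PP_p(N=0)\le\EE_p[s^N].
\end{equation}
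On the other hand, $\e^u\ge1+u$ gives
\[
(1-p)^M=s^N\e^{aN-bM}\ge s^N(1+aN-bM).
\]
Taking expectations and comparing with~\eqref{eq:exits}, we find $\EE_p[s^N(aN-bM)]\le0$.
\end{proof}

\subsection{Dying out inside a ball}\label{sec:ball}

\begin{proposition}\label{prop:ball}
If $\lambda$ satisfies~\eqref{eq:rate}, then for all $n\ge1$ and $t>0$,
\[
\PP_\lambda(\xi_t=\emptyset,\ h_n>t)\le1-(1-s)\,\tb(p).
\]
\end{proposition}

\begin{proof}
For finite $A\subset V$ set $f(A)\coloneqq\EE_p[s^{\#(A\cap\cC)}]$, and take $N$ and $M$ from Lemma~\ref{lem:boundary}. For $x\in A$ and $y\notin A$,
\begin{align*}
f(A\setminus\{x\})-f(A)&=\tfrac{1-s}{s}\,\EE_p\bigl[s^N\1\{x\in\cC\}\bigr],\\
f(A\cup\{y\})-f(A)&=-(1-s)\,\EE_p\bigl[s^N\1\{y\in\cC\}\bigr].
\end{align*}
Inserting this into the generator gives
\[
\cL f(A)=\tfrac{1-s}{s}\bigl(\EE_p[Ns^N]-\lambda s\,\EE_p[Ms^N]\bigr)\le0,
\]
by Lemma~\ref{lem:boundary} and $\lambda s\ge b/a$. As the stopped chain has finitely many states, it follows that $\EE_\lambda[f(\xi_{t\wedge h_n})]$ is non-increasing in $t$. Since $f\ge0$ and $f(\emptyset)=1$,
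\[
\PP_\lambda(\xi_t=\emptyset,\ h_n>t)\le\EE_\lambda[f(\xi_{t\wedge h_n})]\le f(\{o\})=1-(1-s)\,\tb(p).\qedhere
\]
\end{proof}

\subsection{From reaching spheres to survival}\label{sec:spheres}

\begin{lemma}\label{lem:spheres}
For all $\lambda>0$, $n\ge1$ and $t>0$,
\[
\PP_\lambda(\xi_t=\emptyset,\ h_n\le t)\le(1-\e^{-t})^n.
\]
\end{lemma}

\begin{proof}
Let $E_k$ be the event that $h_k\le t$ and $z_k$ has a recovery mark in $[0,t]$. If $h_n\le t$ and $\xi_t=\emptyset$, then each of $z_1,\dots,z_n$ is infected and heals by time $t$, so $E_1,\dots,E_n$ all occur. Condition on all arrows and on the recovery marks in $B_{k-1}$. This determines $E_1,\dots,E_{k-1}$, $h_k$ and $z_k$, and is independent of the processes $D_x$, $x\in S_k$. The conditional probability of $E_k$ is thus at most $1-\e^{-t}$, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
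Adding the bounds of Proposition~\ref{prop:ball} and Lemma~\ref{lem:spheres} gives
\[
\PP_\lambda(\xi_t=\emptyset)\le1-(1-s)\,\tb(p)+(1-\e^{-t})^n.
\]
Let $n\to\infty$ and then $t\to\infty$ to obtain $\tCP(\lambda)\ge(1-s)\,\tb(p)$.

For the last assertion take $s=1/4$. Convexity gives $\log(1/(1-p))\le2p\log2$ for $p\le1/2$, so the right-hand side of~\eqref{eq:rate} is $2\log(1/(1-p))/\log2\le4p$.
\end{proof}

\section*{AI disclosure}
This note, including its proofs, was written by the AI system Claude (Anthropic).

{\small
\begin{thebibliography}{JLM26}

\bibitem[Har74]{Harris1974}
T.~E. Harris, \emph{Contact interactions on a lattice}, Ann. Probab. \textbf{2} (1974), 969--988.

\bibitem[HD20]{HuangDurrett2020}
X.~Huang and R.~Durrett, \emph{The contact process on random graphs and Galton--Watson trees}, ALEA Lat. Am. J. Probab. Math. Stat. \textbf{17} (2020), 159--182.

\bibitem[HL78]{HolleyLiggett1978}
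R.~Holley and T.~M. Liggett, \emph{The survival of contact processes}, Ann. Probab. \textbf{6} (1978), 198--206.

\bibitem[JLM25]{JLM2025}
B.~Jahnel, L.~L\"uchtrath and C.~M\"onch, \emph{Phase transitions for contact processes on sparse random graphs via metastability and local limits}, arXiv:2505.22471 (2025).

\bibitem[JLM26]{JLM2026}
B.~Jahnel, L.~L\"uchtrath and C.~M\"onch, \emph{Vanishing bond-percolation threshold implies vanishing contact-process threshold}, arXiv:2611.27354 (2026).

\bibitem[Lig99]{Liggett1999}
T.~M. Liggett, \emph{Stochastic interacting systems: contact, voter and exclusion processes}, Grundlehren der mathematischen Wissenschaften, vol.~324, Springer, 1999.

\bibitem[Lyo90]{Lyons1990}
R.~Lyons, \emph{Random walks and percolation on trees}, Ann. Probab. \textbf{18} (1990), 931--958.

\bibitem[Pem92]{Pemantle1992}
R.~Pemantle, \emph{The contact process on trees}, Ann. Probab. \textbf{20} (1992), 2089--2116.

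\end{thebibliography}
}

\end{document}
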